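# Exit times of Hawkes processes on random graphs: optimal dilution, general memory and sharp asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agathe-Nerine proved that $N$ Hawkes processes on a random graph of density $\rho_N$ stay $L^2$-close to their macroscopic equilibrium for polynomially long times, when the memory kernel is exponential and $\rho_N$ is not too small. We prove stability for exponential or stretched exponential times under the optimal condition $N\rho_N\to\infty$. We allow signed, non-Markovian kernels and equilibria that are only locally stable. For excitatory networks we also determine when stability ends. For example, in the subcritical linear model on an Erdős–Rényi graph with $(\log N)/N\ll\rho_N\ll(\log N)^{-2}$, the exit time $\tau_N$ from an $\varepsilon$-neighbourhood satisfies $\log\tau_N\sim\varepsilon\|h\|_\infty^{-1}N\sqrt{\rho_N}\log(N\rho_N)$.

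## 1. Introduction

### 1.1 The model

We use the model of [1]. Let $I=[0,1]$ and $x_i=i/N$, let $W:I^2\to[0,1]$ be continuous, and let $\rho=\rho_N\in(0,1]$. Under $\mathbb P$, the variables $\xi_{ij}$, $1\le i,j\le N$, are independent Bernoulli with means $\rho W(x_i,x_j)$. The edge $j\to i$ is present when $\xi_{ij}=1$. Put
$$d=N\rho,\qquad R=\sqrt{Nd}=N\sqrt\rho,\qquad A_{ij}=\xi_{ij}/d,\qquad \bar A_{ij}=W(x_i,x_j)/N.$$

Given the graph, let $\pi_1,\dots,\pi_N$ be independent unit-rate Poisson measures on $\mathbb R_+^2$, with law $\mathbf P$. Define
$$Z_i(t)=\int_{[0,t]\times\mathbb R_+}\mathbf 1_{z\le\lambda_{N,i}(s)}\,\pi_i(ds,dz),\qquad \lambda_{N,i}(t)=F\big(X_{N,i}(t-),\eta_t(x_i)\big),$$
$$X_N(t)=AV(t),\qquad V_j(t)=\int_{[0,t]}h(t-s)\,dZ_j(s).$$
Vectors are identified with step functions on $I$, so $\|f\|_p^p=N^{-1}\sum_i|f_i|^p$. We assume throughout:

* **(H1)** $F:\mathbb R\times\mathbb R^{k}\to[0,\infty)$ is Lipschitz, with constant $L$ in its first variable.
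* **(H2)** $\eta:\mathbb R_+\times I\to\mathbb R^k$ is bounded and Borel, and the family $(\eta_t)_{t\ge0}$ is equicontinuous on $I$.
* **(H3)** $h\not\equiv0$ is càdlàg, vanishes on $(-\infty,0)$, and $\sum_{n\ge0}\sup_{[n,n+1)}|h|<\infty$.

Condition (H3) holds for every nonzero integrable càdlàg kernel of bounded variation, whatever its sign or tail. The process does not explode, because the total intensity is at most an affine function of the number of past spikes.

Write $\mathsf Wg(x)=\int_IW(x,y)g(y)\,dy$ and
$$\Phi(y)_t=\int_0^th(t-s)\,\mathsf WF(y_s,\eta_s)\,ds.$$
The macroscopic profile is the unique continuous solution $X:\mathbb R_+\to C(I)$ of $X=\Phi(X)$, obtained by Picard iteration. We study the exit time
$$\tau_N(\varepsilon)=\inf\{t\ge0:\|X_N(t)-X_t\|_2>\varepsilon\}.$$

### 1.2 Previous results

The main theorem of Agathe-Nerine [1, Theorem 2.12] makes the following assumptions:

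* $h(t)=e^{-\alpha t}$;
* $F$ is $C^2$ and nondecreasing, and $\eta_t$ converges uniformly;
* $L\|h\|_1r(\mathsf W)<1$, where $r$ denotes the spectral radius;
* $N^{1-2\theta}\rho^4\to\infty$ for some $\theta>0$, or $N\rho^2\to\infty$ if $F$ is bounded.

Then $X_t$ converges uniformly to some $X_\infty$, and for every fixed $m$, with high probability, $\|X_N(t)-X_\infty\|_2\le\varepsilon$ on $[t_\varepsilon,d^m]$. It is suggested in [1] that this should remain true up to the subexponential times reached by Coppini [4] for diffusions.

To my knowledge, this is still the best long-time stability result for the model. Later work treats wandering bumps [2] and travelling waves [11] on polynomial time scales. Large deviation principles on fixed time intervals are known for mean-field Hawkes processes [7] and for jump Markov processes on sparse graphs [12]. Duval and Luçon [5] study locally subcritical equilibria of the mean-field equation. They note that [1] gives long-term stability of the particle system near such equilibria for exponential kernels, and they list general kernels as an open problem.

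### 1.3 New results

We need only stability of $X$ under persistent perturbations.

**(S)** We have $\bar X:=\sup_t\|X_t\|_\infty<\infty$. Moreover, for each $\beta>0$ there is $\delta>0$ such that, for all $T$ and all continuous $y:[0,T]\to C(I)$,
$$\sup_{t\le T}\|y_t-\Phi(y)_t\|_\infty\le\delta\quad\Longrightarrow\quad\sup_{t\le T}\|y_t-X_t\|_\infty\le\beta .$$

**Proposition 1.** *Each of the following conditions implies (S).*

*(a) $L\|h\|_1r(\mathsf W)<1$.*

*(b) The derivative $\partial_xF$ exists and is continuous, $(X_t,\eta_t)\to(X_\infty,\eta_\infty)$ uniformly, and $X_\infty$ is linearly stable in the following sense. With $G=\partial_xF(X_\infty,\eta_\infty)$, every eigenvalue $\mu$ of $Q:g\mapsto\mathsf W(Gg)$ satisfies*
$$\mu\int_0^\infty e^{-zt}h(t)\,dt\ne1\qquad\text{whenever }\operatorname{Re}z\ge0.$$

For $W\equiv1$, linear stability follows from $\|h\|_1\|G\|_\infty<1$, which is the local subcriticality condition of [5].

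**Theorem 2 (stability).** *Assume (S) and $d\to\infty$. Set*
$$s_N=\begin{cases}\min\{N,\;R\log d\}&\text{if }d\ge\log N,\\ N^{1/2-43/d}&\text{if }d<\log N.\end{cases}$$
*For each $\varepsilon>0$ there is $c>0$ such that, $\mathbb P$-a.s., for all large $N$ and all $T\ge1$,*
$$\mathbf P(\tau_N(\varepsilon)\le T)\le Te^{-cs_N}.$$

In particular, if $X_t\to X_\infty$, then for some $t_\varepsilon$ and $c'>0$,
$$\mathbf P\Big(\sup_{t_\varepsilon\le t\le \exp(c's_N)}\|X_N(t)-X_\infty\|_2>\varepsilon\Big)\le e^{-c's_N}.$$
This contains the theorem of [1], under whose dilution conditions $s_N\ge\frac12N^{3/4}\log N$. (Continuity of $\eta$ is implicit in [1, Proposition 2.3]. Together with uniform convergence, it gives (H2).) Taking $\rho=1$ and $W\equiv1$ and using Proposition 1(b) answers the question of [5] for all kernels satisfying (H3).

Below, "with high probability" means with $\mathbf P$-probability tending to one, for $\mathbb P$-almost every sequence of graphs.

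**Theorem 3 (sharpness).**

*(a) If $d\le d_0$ along a subsequence, then for each $g\in C(I)$, $\mathbb P$-a.s. along that subsequence,*
$$\liminf_N\ \inf_{t\ge0}\|X_N(t)-g\|_2^2\ge e^{-d_0}\|g\|_2^2 .$$
*Thus $d\to\infty$ is necessary in Theorem 2, unless $X\equiv0$.*

*(b) Assume (S), $d\to\infty$, $h\ge0$, $W\not\equiv0$, and $F(x,\eta_t(y))\ge f_0>0$ for all $x\ge0$, $t$ and $y$. For each $\varepsilon>0$ there is $C$ such that, with high probability,*
$$\log\tau_N(\varepsilon)\le C\min\{N,\;R\log N\}.$$

*(c) Assume in addition that $d/\log N\to\infty$, that $\int_IW(x,y)\,dy>0$ for all $x$, and that for some $\gamma\in[0,1]$,*
$$f_0(1+x)^\gamma\le F(x,\eta_t(y))\le f_1(1+x)^\gamma\qquad\text{for all }x\ge0,\ t,\ y.$$
*Put $\Gamma=\log\big(N\rho^{(1+\gamma)/2}\big)$ and $D=\max_y\int_IW(x,y)\,dx$. For each $\varepsilon>0$, with high probability, $\log\tau_N(\varepsilon)$ lies between two positive constant multiples of $\min\{N,R\Gamma\}$. If $R\Gamma=o(N)$, then $\mathbb P$-a.s.,*
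$$\frac{\log\tau_N(\varepsilon)}{N\sqrt\rho\,\log\big(N\rho^{(1+\gamma)/2}\big)}\longrightarrow\frac{\varepsilon}{\|h\|_\infty\sqrt D}\qquad\text{in }\mathbf P\text{-probability}.$$

Under the assumptions of (b), Theorems 2 and 3 give $\log\tau_N(\varepsilon)=(N\sqrt\rho)^{1+o(1)}$ at every admissible dilution. Stability on all horizons $e^{o(N)}$ holds when $\rho\ge c/\log^2N$ and fails when $\rho=o(1/\log^2N)$. The proof produces the early exit through a burst of a single neuron. When $F$ is bounded, such bursts have little effect on the profile of intensities.

**Theorem 4 (bounded rates).** *Assume (S), $d\to\infty$, and that $F$ is bounded. For each $\varepsilon>0$ there is $c>0$ such that, $\mathbb P$-a.s., for all large $N$ and all $T\ge1$,*
$$\mathbf P\Big(\sup_{t\le T}\big(\|X_N(t)-X_t\|_1+\|\lambda_N(t)-F(X_t,\eta_t)\|_2\big)>\varepsilon\Big)\le Te^{-cN}.$$

We do not identify the leading constant when $\log\tau_N$ has order $N$. For $d=O(\log N)$, our upper and lower bounds on $\log\tau_N$ differ by a factor $N^{o(1)}$.

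**Conventions.** By rescaling $h$, $X$, $\varepsilon$ and the first argument of $F$, we assume $\|h\|_\infty=1$. Constants $c,C>0$ may change from line to line. Constants and $o(1)$ terms never depend on time or on the Poisson measures. Except in the proof of Theorem 3(a), $d\to\infty$ and $N$ is large.

## 2. Proof of Proposition 1

Let $\sup_{t\le T}\|y_t-\Phi(y)_t\|_\infty\le\delta$, and put $u=y-X$.

**(a)** The function $m(x)=\sup_{t\le T}|u_t(x)|$ satisfies $m\le\delta+L\|h\|_1\mathsf Wm$. Iterating gives
$$\|m\|_\infty\le\delta\sum_{k\ge0}(L\|h\|_1)^k\|\mathsf W^k\|=C\delta.$$
Applying this bound to $y=0$ also shows that $X$ is bounded.

**(b)** Boundedness of $X$ follows from its convergence. We first claim that there is $C_0$, independent of $t_1$, such that for continuous paths $f,g$,
$$f=h*Qf+g\ \text{ on }[0,t_1]\quad\Longrightarrow\quad\sup_{[0,t_1]}\|f\|_\infty\le C_0\sup_{[0,t_1]}\|g\|_\infty.\tag{1}$$

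The operator $Q$ is compact. Hence the complexification of $C(I)$ splits into closed invariant subspaces $E_1\oplus E_2$, with $\dim E_1<\infty$ and $r(Q|_{E_2})<1/\|h\|_1$. On $E_2$, the Neumann series proves (1). On $E_1$ we use the Paley–Wiener theorem [8, Chapter 2, Theorem 4.1]: an integrable matrix kernel $k$ on $\mathbb R_+$ has an integrable resolvent if its Laplace transform satisfies $\det(\mathrm{Id}-\hat k(z))\neq0$ for $\operatorname{Re}z\ge0$. This applies to $k=hQ|_{E_1}$, and (1) follows.

Now write
$$u=h*Qu+(y-\Phi(y))+h*\mathsf Wn,\qquad n_s=F(X_s+u_s,\eta_s)-F(X_s,\eta_s)-Gu_s.$$
By continuity of $\partial_xF$, there are $t_0,\beta_0>0$ such that
$$\|n_s\|_\infty\le\frac{\|u_s\|_\infty}{2C_0\|h\|_1}\qquad\text{if }s\ge t_0\text{ and }\|u_s\|_\infty\le\beta_0.$$
For $s\le t_0$, Gronwall's lemma gives $\|n_s\|_\infty\le2L\|u_s\|_\infty\le2Le^{Lt_0}\delta$.

Let $t_1=T\wedge\inf\{t:\|u_t\|_\infty\ge\beta_0\}$ and $m=\sup_{[0,t_1]}\|u\|_\infty$. By (1), $m\le C\delta+m/2$. For small $\delta$ this gives $m\le2C\delta<\beta_0$. So $t_1=T$, and (S) holds. ∎

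## 3. A norm in which the graph concentrates

When $d$ grows slowly, vertices of high degree can make the $L^2$ operator norm of $A$ diverge. We therefore change the norm. For weights $w_i\ge1$, put
$$\|f\|_w^2=\frac1N\sum_iw_if_i^2,$$
so that $\|f\|_1\le\|f\|_2\le\|f\|_w$. For matrices, $\|\cdot\|_w$ and $\|\cdot\|_2$ denote the induced operator norms. Let
$$\deg(i)=\sum_j(\xi_{ij}+\xi_{ji}),\qquad\omega_i=1+\deg(i)/d.$$

**Proposition 5.** *$\mathbb P$-a.s., for all large $N$, there are weights $w_i\ge1$ with $\sum_iw_i\le2N$ such that:*

*(a) if $d\ge\log N$, then $w\equiv1$, $\max_i\omega_i\le17$, and $\|A-\bar A\|_2\le Cd^{-1/2}$;*

*(b) if $d<\log N$, then $\max_iw_i\le N^{43/d}$, $\|A-\bar A\|_w\le Cd^{-1/8}$, and $\sum_{i:\,\omega_i>17}e^{\omega_i}=o(N)$.*

We use a theorem of Le, Levina and Vershynin [10, Theorem 2.1], which extends work of Feige and Ofek [6].

> Consider an undirected graph on $n$ vertices with independent edges of probabilities $p_{ij}$, and let $d_*=\max np_{ij}$. With probability at least $1-n^{-2}$, the following holds. Choose any set of at most $10n/d_*$ vertices and reduce the weights of the edges incident to them arbitrarily. If the resulting graph has maximal degree $d'$, its adjacency matrix is within $C(\sqrt{d_*}+\sqrt{d'})$ of $(p_{ij})$ in spectral norm.

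We apply it to the bipartite graph on $2N$ vertices with biadjacency matrix $\xi$, for which $d_*\le2d$. By Borel–Cantelli, its conclusion holds a.s. for all large $N$.

*Proof of Proposition 5.* Let $e(S)$ be the number of edges with an endpoint in $S$. Then $\sum_{i\in S}\deg(i)\le2e(S)$, so
$$\prod_{i\in S}\omega_i\le\exp(2e(S)/d).\tag{2}$$
At most $2|S|N$ potential edges touch $S$, so $\mathbb E\exp(e(S))\le\exp(4|S|d)$.

If $d\ge\log N$, this gives $\mathbb P(e(\{i\})>8d)\le N^{-4}$. Hence a.s. all degrees are eventually at most $16d$. The quoted theorem, with no reweighting, proves (a).

From now on $d<\log N$. Put $\ell=\lceil(\log N)/d\rceil$. Then $\ell\le2(\log N)/d$, and $(Cd)^{C\ell}=N^{o(1)}$ for every fixed $C$. Connectedness and distance will ignore orientations.

**Step 1: degrees on connected sets.** For every vertex $j$ and every $t\ge0$,
$$\mathbb P\big(\exists\text{ connected }S\ni j:\ e(S)>d(8|S|+t)\big)\le\sum_{s\ge1}(8d)^{s-1}e^{4sd+s-d(8s+t)}\le e^{-d(t+1)}.\tag{3}$$
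Indeed, there are at most $(8N)^{s-1}$ trees with oriented edges on $s$ vertices containing $j$. Each is present with probability at most $\rho^{s-1}$. The other edges touching its vertex set are independent of it, and we apply the exponential Markov inequality to their number.

By (3) and Borel–Cantelli, the event
$$\mathcal G=\{e(S)\le d(8|S|+3\ell)\text{ for every connected }S\}$$
holds a.s. for all large $N$.

On $\mathcal G$, by (2), simple random walk follows any given self-avoiding path of length $r$ from its starting point with probability at least $d^{-r}e^{-16r-6\ell}$. So at most $d^re^{16r+6\ell}$ such paths start at any vertex. Consequently, on $\mathcal G$, all balls of radius $2\ell+1$ have at most $\nu_N$ vertices, for a deterministic $\nu_N=N^{o(1)}$.

Define
$$\psi_j=\max\big\{(e(S)/d-8|S|)_+:\ S\ni j\text{ connected},\ |S|\le\ell+1\big\}.$$
Then $\omega_j\le17+2\psi_j$, and $\psi_j\le3\ell$ on $\mathcal G$. We claim that a.s., for large $N$,
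$$\sum_{j:\,\psi_j>0}e^{14\psi_j}\le N/d.\tag{4}$$

We count disjoint occurrences, a standard method for upper tails (see [9]). The event $\{\psi_j>t\}$ is increasing, and is certified by the edges touching a suitable set $S$. Vertices at distance greater than $2\ell+1$ have disjoint certificates.

Let $n_t=\#\{j:\psi_j>t\}$ and $m=\lceil3\log N\rceil$. On $\mathcal G$, there are at least $(n_t-m\nu_N)_+^m$ ordered $m$-tuples of vertices whose events occur disjointly. The van den Berg–Kesten inequality [3] bounds the probability that increasing events occur disjointly by the product of their probabilities. By (3), the expected number of such tuples is therefore at most $(Ne^{-d(t+1)})^m$. Markov's inequality gives
$$\mathbb P\big(\mathcal G,\ n_t>m\nu_N+Ne^{1-d(t+1)}\big)\le e^{-m}\le N^{-3}.$$
Take a union bound over the integers $0\le t\le3\ell$ and apply Borel–Cantelli. The left side of (4) is then eventually at most
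$$\sum_{t=0}^{3\ell}e^{14(t+1)}n_t\le N^{o(1)}+CNe^{-d}\le N/d.$$
This proves (4). The last assertion of (b) follows, since $\omega_j\le17+2\psi_j$.

**Step 2: short cycles.** Call an edge *cyclic* if it lies on a simple directed cycle of length at most $\ell$, loops included. We claim that a.s., for large $N$, every vertex has at most three outgoing and at most three incoming cyclic edges.

Suppose a vertex has four cyclic edges in the same direction, and choose a short cycle through each. Each cycle contains exactly one of the four edges, so the cycles are linearly independent in the cycle space. Their union is thus connected, with $s\le4\ell$ vertices and at least $s+3$ edges. Counting a spanning tree and four further edges bounds the probability that such a subgraph exists by
$$\sum_{s\le4\ell}N(8d)^{s-1}s^8\rho^4=N^{-3+o(1)}.$$
This is summable, which proves the claim.

**Step 3: the weights.** Define nonnegative matrices $B$ and $P$ as follows. On cyclic edges, set $B_{ij}=P_{ij}=A_{ij}$. Elsewhere, set
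$$B_{ij}=(\omega_i\omega_j)^3A_{ij},\qquad P_{ij}=A_{ij}/\omega_j.$$
The column sums of $P$ are at most $1+3/d\le2$.

Consider a directed walk of length $k\le\ell$ from $j$, with vertex set $S$. Every edge traversed between two visits to the same vertex is cyclic. So each vertex is entered at most once, and left at most once, along a non-cyclic edge. The product of the entries of $B$ along the walk is therefore at most $\prod_{i\in S}\omega_i^7$ times the corresponding product for $P$. Summing over walks and using (2), we get
$$((B^{\mathsf T})^k\mathbf 1)_j\le2^ke^{112(k+1)+14\psi_j}\qquad(k\le\ell).$$

Since $\psi_j\le3\ell$, the maximal row sum of $(B^{\mathsf T})^k$ is at most $C^\ell$ for $k\le\ell$. By submultiplicativity, it is at most $C^{2k}$ for $k>\ell$. Hence there is an absolute constant $C_*$ such that
$$((B^{\mathsf T})^k\mathbf 1)_j\le(C_*/2)^ke^{14\psi_j}\qquad\text{for all }k\ge0.$$
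Set
$$v=\sum_{k\ge0}C_*^{-k}(B^{\mathsf T})^k\mathbf 1,\qquad w_j=\sqrt{v_j}.$$
Then
$$1\le v_j\le2e^{14\psi_j},\qquad\sum_iB_{ij}v_i\le C_*v_j.\tag{5}$$
By (4), $\sum_jv_j\le3N$ and $\sum_jw_j\le2N$. Also $\max_jw_j\le\sqrt2\,e^{21\ell}\le N^{43/d}$.

**Step 4: the operator norm.** Call $i$ *heavy* if $\omega_i>\sqrt d$. Heavy vertices have $\psi_i>0$, so by (4) there are at most $N/d$ of them. Split $A=A'+A''+A'''$, where:

* $A'$ contains the edges with no heavy endpoint;
* $A''$ contains the remaining cyclic edges;
* $A'''$ contains the remaining non-cyclic edges.

The quoted theorem, with $d'\le d^{3/2}$, gives $\|A'-\bar A\|_2\le Cd^{-1/4}$. Step 2 gives $\|A''\|_2\le3/d$. So $U=A'+A''-\bar A$ satisfies $\|U\|_2\le Cd^{-1/4}$.

Applying Cauchy–Schwarz separately to the cyclic and non-cyclic edges gives $(A|f|)_i^2\le2\sum_jB_{ij}f_j^2$. By (5), $\|A'+A''\|_v\le\sqrt{2C_*}$. Also $\|\bar Af\|_v\le\sqrt3\|f\|_1$. Thus $\|U\|_v\le C$.

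We now interpolate with a change of measure, as in Stein and Weiss [13]. The three-lines theorem, applied to $z\mapsto\operatorname{diag}(v)^{z/2}\,U\operatorname{diag}(v)^{-z/2}$, gives
$$\|U\|_w\le\|U\|_2^{1/2}\|U\|_v^{1/2}\le Cd^{-1/8}.$$

Finally, $(A'''f)_i^2\le\omega_i\sum_jA'''_{ij}f_j^2$. On the edges of $A'''$ we have $\omega_j\omega_i^2A_{ij}\le d^{-1/2}B_{ij}$. By Cauchy–Schwarz and (5),
$$\sum_iA'''_{ij}\omega_iw_i\le\Big(\omega_j\sum_iA'''_{ij}\omega_i^2v_i\Big)^{1/2}\le C_*^{1/2}d^{-1/4}w_j.$$
Hence $\|A'''\|_w\le Cd^{-1/8}$, which completes the proof. ∎

## 4. Lower bounds on the exit time

Assume (S). Fix $\varepsilon>0$ and a sequence of graphs satisfying Proposition 5. Define
$$E(t)=(A-\bar A)V(t),\qquad\sigma=\inf\{t:\|X_N(t)\|_w>2\bar X+\varepsilon+3\}.$$
Since $F$ is Lipschitz and $\|\mathbf 1\|_w\le2$,
$$\|\lambda_N(s)\|_w\le C\qquad(s\le\sigma).\tag{6}$$

For bounded, compactly supported, deterministic functions $g_j$, the standard exponential supermartingale gives
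$$\mathbf E\exp\Big(\sum_j\int_0^\sigma g_j\,dZ_j-\sum_j\int_0^\sigma(e^{g_j}-1)\lambda_{N,j}\,ds\Big)\le1.\tag{7}$$
Here and below, integrals include a possible spike at time $\sigma$.

### 4.1 Reduction to the error $E$

**Lemma 6.** *For each $\beta>0$ there are $\delta,c>0$ such that, for large $N$ and all $T\ge1$, the following implication holds outside an event of probability at most $Te^{-cN}$:*
$$\sup_{t\le T\wedge\sigma}\|E(t)\|_1\le\delta\quad\Longrightarrow\quad\sup_{t\le T\wedge\sigma}\|X_N(t)-X_t-E(t)\|_\infty\le\beta.$$
*The only property of the stopping time $\sigma$ that is used is (6).*

*Proof.* Let $d\tilde Z_j=dZ_j-\lambda_{N,j}\,ds$, and put
$$\zeta_t(x)=\frac1N\sum_jW(x,x_j)\int_0^\sigma h(t-s)\,d\tilde Z_j(s),$$
$$Y_t(x)=\frac1N\sum_jW(x,x_j)\int_0^th(t-s)\lambda_{N,j}(s)\,ds.$$
For $t\le\sigma$,
$$X_{N,i}(t)=Y_t(x_i)+\zeta_t(x_i)+E_i(t).\tag{8}$$

*The noise.* Fix $\delta>0$. Suppose that $|g_j|\le g\le3$ and $\int g\le C$. By (6) and (7),
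$$\mathbf E\exp\Big(\theta\sum_j\int_0^\sigma g_j\,d\tilde Z_j\Big)\le e^{C\theta^2N}\qquad(|\theta|\le1/3).$$
Consequently,
$$\mathbf P\Big(\Big|\frac1N\sum_j\int_0^\sigma g_j\,d\tilde Z_j\Big|>\frac\delta3\Big)\le2e^{-cN}.\tag{9}$$

For $0<r\le1$, let
$$b_r(u)=\sup_{|u'-u|<r}|h(u')-h(u)|+|h(u)|\sup_{|x-x'|<r,\ y\in I}|W(x,y)-W(x',y)|.$$
Then $b_r\le3$. Since $h$ is continuous almost everywhere, (H3) and dominated convergence give $\int_{\mathbb R}b_r\to0$ as $r\to0$. If $|t-t'|<r$ and $|x-x'|<r$, then by (6),
$$\begin{aligned}|\zeta_t(x)-\zeta_{t'}(x')|&\le\frac1N\sum_j\int_0^\sigma b_r(t'-s)\,(dZ_j+\lambda_{N,j}\,ds)\\&\le\frac1N\sum_j\int_0^\sigma b_r(t'-s)\,d\tilde Z_j+C\int b_r.\end{aligned}$$
Fix $r$ so that the last term is at most $\delta/3$. At each point $(t',x')$ of a finite $r$-net of $[n,n+1]\times I$, apply (9) to $\zeta_{t'}(x')$ and to the last sum. A union bound over the net and over $n\le T$ gives
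$$\mathbf P\Big(\sup_{t\le T}\|\zeta_t\|_\infty>\delta\Big)\le Te^{-cN}.$$

*The drift.* By (6), the functions $Y_s$, $s\le\sigma$, have a common deterministic bound and modulus of continuity, independent of $N$. By (H1) and (H2), so do the functions $y\mapsto W(x,y)F(Y_s(y),\eta_s(y))$. Their Riemann sums therefore approximate their integrals uniformly.

Suppose that $\|\zeta_t\|_\infty\le\delta$ and $\|E(t)\|_1\le\delta$ on $[0,T\wedge\sigma]$. By (8), on this interval,
$$\|Y_t-\Phi(Y)_t\|_\infty\le\|h\|_1\big(2L\delta+o(1)\big).$$
The path $Y$ is continuous. For small enough $\delta\le\beta/3$, (S) gives $\|Y_t-X_t\|_\infty\le\beta/3$. The conclusion follows from (8) and the equicontinuity of $Y_t$. ∎

Let $0<\varepsilon'<\varepsilon$, and take $\beta<\min\{1,\varepsilon-\varepsilon'\}$. Suppose that the conclusion of Lemma 6 holds and that $\|E(t)\|_w\le\varepsilon'$ on $[0,T\wedge\sigma]$. Then on this interval,
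$$\|X_N(t)\|_w\le2(\bar X+1)+\varepsilon,\qquad\|X_N(t)-X_t\|_2\le\beta+\varepsilon'<\varepsilon.$$
By right-continuity, the first inequality forces $\sigma>T$, and the second then forces $\tau_N(\varepsilon)>T$. Hence there are $\delta,c>0$, depending on $\varepsilon$ and $\varepsilon'$, such that
$$\mathbf P(\tau_N(\varepsilon)\le T)\le Te^{-cN}+\mathbf P\big(\exists\, t\le T\wedge\sigma:\ \|E(t)\|_1>\delta\text{ or }\|E(t)\|_w>\varepsilon'\big).\tag{10}$$

### 4.2 Weighted spike counts

For an integer $n\ge0$, let $H_n(s)=\sup_{t\in[n,n+1]}|h(t-s)|$. This function is at most $1$ and vanishes for $s>n+1$. By (H3), its integral is bounded uniformly in $n$. Suppressing $n$ from the notation, put
$$K_j=\int_0^\sigma H_n\,dZ_j,\qquad\Lambda_j=\int_0^\sigma H_n\lambda_{N,j}\,ds,\qquad u_j=(K_j-2\Lambda_j)_+.$$
By (6) and Minkowski's inequality,
$$\|\Lambda\|_w\le C,\qquad|V_j(t)|\le K_j\le2\Lambda_j+u_j\quad\text{for }t\in[n,n+1],\ t\le\sigma.\tag{11}$$
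Since $e^x-1\le2x$ on $[0,1]$, (7) gives, for every deterministic set $S$,
$$\mathbf P\Big(\sum_{j\in S}(K_j-2\Lambda_j)>r\Big)\le e^{-r}.\tag{12}$$

**Lemma 7.** *For all $b,r>0$,*
$$\mathbf P\Big(\sum_jw_j(u_j\wedge b)^2\ge16N+r\Big)\le\exp\Big(-\frac r{2b\max_jw_j}\Big).$$

*Proof.* By (12), for any set $S$ and any numbers $a_j\ge0$,
$$\mathbf P(u_j>a_j\text{ for all }j\in S)\le\prod_{j\in S}e^{-a_j}.$$
Let $\theta=1/(2b\max_jw_j)$ and $\phi_j(a)=\exp(\theta w_j(a\wedge b)^2)$. Then $0\le\phi_j'(a)\le2\theta w_jae^{a/2}$ for $a\neq b$. Write $\phi_j(u_j)=1+\int_0^\infty\phi_j'(a)\mathbf 1_{u_j>a}\,da$, expand the product over $j$, and apply the joint tail bound to each term. This gives
$$\mathbf E\prod_j\phi_j(u_j)\le\prod_j\Big(1+\int_0^\infty\phi_j'(a)e^{-a}\,da\Big)\le\prod_j(1+8\theta w_j)\le e^{16\theta N}.$$
Markov's inequality concludes the proof. ∎

**Proof of Theorem 2 when $d<\log N$.** Take $r=N$ and $b=\sqrt{17N}$ in Lemma 7. Outside an event of probability at most $\exp(-cN^{1/2-43/d})$, we have $\sum_jw_j(u_j\wedge b)^2<b^2$. This forces every $u_j<b$, so $\|u\|_w\le\sqrt{17}$. By (11) and Proposition 5,
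$$\|E(t)\|_1\le\|E(t)\|_w\le Cd^{-1/8}\qquad(t\in[n,n+1],\ t\le\sigma).$$
Take a union bound over $n\le T$ and use (10). ∎

### 4.3 The cost of a burst

Now let $d\ge\log N$, so that $w\equiv1$. Let $\Delta\le16d$ be the maximal out-degree. Suppose that, for some $\gamma\in[0,1]$,
$$\lambda_{N,j}(t)\le C(1+|X_{N,j}(t-)|)^\gamma.\tag{13}$$
This always holds with $\gamma=1$. In Theorem 3(c) it holds with the given $\gamma$, because there $X_N\ge0$. The quantity $\Gamma=\log(N\rho^{(1+\gamma)/2})$ satisfies
$$e^\Gamma=R^{1-\gamma}d^\gamma,\qquad\log d\le\Gamma\le\log N.$$

**Lemma 8.** *Fix $a>0$. For all $T\ge1$, outside an event of probability at most $Te^{-(a-o(1))R\Gamma}$, every $t\le T\wedge\sigma$ satisfies*
$$\|E(t)\|_2\le a\big(\sqrt{\Delta/d}+\sqrt\rho\big)+o(1),\qquad\|E(t)\|_1\le17a\sqrt\rho+o(1).$$

*Proof.* Put $b=R/\Gamma^2$. For each integer $0\le n\le T$, let $S=\{j:K_j>b\}$. We discard three events for each $n$.

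*Small counts.* Apply Lemma 7 with $r=R^2/\sqrt\Gamma$. Outside an event of probability at most $\exp(-R\Gamma^{3/2}/2)$, we have $\|u\wedge b\|_2^2\le16+d/\sqrt\Gamma$. For $j\notin S$ we have $u_j\le b$. So (11) gives
$$\|K\mathbf 1_{S^c}\|_2=o(\sqrt d).\tag{14}$$

*A bound on every intensity.* By Cauchy–Schwarz and the degree bound,
$$\sum_j\xi_{ij}\Lambda_j\le\sqrt{16d}\,\sqrt N\,\|\Lambda\|_2\le CR.$$
By (12), outside an event of probability at most $Ne^{-R\Gamma^2}$, we have $\sum_j\xi_{ij}K_j\le2R\Gamma^2$ for every $i$. After discarding these events for all $n\le T$, we have $\|X_N(t)\|_\infty\le2R\Gamma^2/d$ up to time $(\lfloor T\rfloor+1)\wedge\sigma$. By (13), for every $n\le T$,
$$\max_j\Lambda_j\le C\Gamma^2(R/d)^\gamma=C\Gamma^2Re^{-\Gamma}.\tag{15}$$

*Large counts.* Suppose that $\sum_{j\in S}K_j>aR$. Each term exceeds $b$, so some set $S'$ of at most $m=\lceil a\Gamma^2\rceil$ vertices satisfies $\sum_{j\in S'}K_j>aR$.

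For a deterministic set $S'$ with $|S'|\le m$, apply (7) with $g_j=\theta H_n\mathbf 1_{j\in S'}$ and $\theta=\Gamma-4\log\Gamma>0$. By convexity, $e^{\theta H_n}-1\le e^\theta H_n$. Under (15), $e^\theta\sum_{j\in S'}\Lambda_j\le CR$. Therefore
$$\mathbf P\Big(\sum_{j\in S'}K_j>aR\text{ and (15) holds}\Big)\le e^{-\theta aR+CR}=e^{-(a-o(1))R\Gamma}.$$
There are at most $(N+1)^m=e^{O(\log^3N)}=e^{o(R)}$ such sets, and we discard the union of the corresponding events.

The total discarded probability is as claimed. On the remaining event, (14) holds and $\sum_{j\in S}K_j\le aR$, for every $n\le T$. For $t\in[n,n+1]$ with $t\le\sigma$, write
$$E(t)=(A-\bar A)\big(V(t)\mathbf 1_{S^c}\big)+\sum_{j\in S}V_j(t)\,(A-\bar A)\mathbf e_j,$$
where $\mathbf e_j$ is the $j$th coordinate vector. By (14) and Proposition 5(a), the first term has $L^2$ norm $o(1)$. For the second term, use
$$R\|(A-\bar A)\mathbf e_j\|_2\le\sqrt{\Delta/d}+\sqrt\rho,\qquad R\|(A-\bar A)\mathbf e_j\|_1\le17\sqrt\rho.\qquad∎$$

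**Proof of Theorem 2 when $d\ge\log N$, and of the lower bounds in Theorem 3(c).** Take $\varepsilon'=\varepsilon/2$ in (10), and then choose $a>0$ small enough. Lemma 8 gives
$$\mathbf P(\tau_N(\varepsilon)\le T)\le Te^{-cN}+Te^{-(a-o(1))R\Gamma}.\tag{16}$$
With $\gamma=1$, this completes the proof of Theorem 2. For general $\gamma$, it gives the lower bound of order $\min\{N,R\Gamma\}$.

Suppose now that $d/\log N\to\infty$ and $R\Gamma=o(N)$. Then $\rho\to0$. Chernoff's bound and Borel–Cantelli give $\Delta/d\to D$ a.s. For any $a<\varepsilon/\sqrt D$, choose $\varepsilon'\in(a\sqrt D,\varepsilon)$. Then (10) and Lemma 8 give (16) for this value of $a$. Hence, for every $a'<\varepsilon/\sqrt D$, we have $\log\tau_N(\varepsilon)\ge a'R\Gamma$ with high probability. ∎

### 4.4 Proof of Theorem 4

Since $F$ is bounded, (6) and Lemma 6 hold with $\sigma=\infty$. For $t\in[n,n+1]$,
$$|V_j(t)|\le\hat K_j:=\int H_n(s)\mathbf 1_{z\le\|F\|_\infty}\,\pi_j(ds,dz).$$
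The variables $\hat K_j$ are independent, and $\mathbf Ee^{\theta\hat K_j}\le\exp(Ce^\theta)$ for $\theta\ge0$.

Truncate $V_j$ at $\pm b$, where $b=d^{1/16}$. Apply Proposition 5 to the truncated part. For the remainder, note that the $j$th column sum of $A+\bar A$ is at most $\omega_j$. This gives
$$\sup_{t\in[n,n+1]}\|E(t)\|_1\le Cd^{-1/16}+\frac1N\sum_j\omega_j(\hat K_j-b)_+.$$

The quantity $\log\mathbf E\exp(\omega_j(\hat K_j-b)_+)$ is at most $Ce^{-b}$ if $\omega_j\le17$, and at most $Ce^{\omega_j}$ in general. By Proposition 5, its sum over $j$ is $o(N)$. So for each $\delta>0$,
$$\mathbf P\Big(\sup_{t\in[n,n+1]}\|E(t)\|_1>\delta\Big)\le e^{-\delta N/2}.$$
A union bound and Lemma 6 give the required estimate for $\|X_N(t)-X_t\|_1$. The estimate for the intensities follows from
$$\|\lambda_N(t)-F(X_t,\eta_t)\|_2^2\le\|F\|_\infty\big(L\|X_N(t-)-X_t\|_1+o(1)\big).\qquad∎$$

## 5. Completion of the proof of Theorem 3

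### 5.1 Necessity of $d\to\infty$

Let $\chi_i$ be the indicator that $i$ has no incoming edge. These variables are independent, with means at least $(1-d_0/N)^N$. If $\chi_i=1$, then $X_{N,i}\equiv0$. Thus, for all $t$,
$$\|X_N(t)-g\|_2^2\ge\sum_i\chi_i\int_{(i-1)/N}^{i/N}g^2.$$
Hoeffding's inequality and Borel–Cantelli prove (a).

### 5.2 Independent attempts to exit

Assume the hypotheses of (b), and fix $\kappa\in(0,1)$. By right-continuity, there are $0<p<q$ such that $h\ge\kappa$ on $[p,q]$. Define
$$J_l=l\,\frac{p+q}2+\Big(0,\frac{q-p}2\Big),\qquad l=0,1,2,3.$$
These intervals are disjoint and contained in $[0,3q)$, and $J_{l+1}-J_l\subset[p,q]$. Since $h\ge0$, we have the following rule:
$$\text{if $j$ spikes at least $k$ times in $J_l$, then }X_{N,i}\ge\kappa kA_{ij}\text{ on }J_{l+1}.\tag{17}$$
Contributions from different neurons add, and further spikes cannot invalidate these bounds.

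We construct events that depend only on the Poisson measures during $[0,3q)$ and force an exit. Their translates by multiples of $3q$ are independent, and each translate forces an exit whatever the past. Call minus the logarithm of the probability of such an event its *cost*. If the cost is at most $s$, then $\mathbf P(\tau_N(\varepsilon)>3qn)\le\exp(-ne^{-s})$. Hence
$$\log\tau_N(\varepsilon)\le s+\log N\quad\text{with high probability}.\tag{18}$$

For an integer $k\ge1$, we use the bound
$$\mathbf P(\mathrm{Poisson}(\mu)\ge k)\ge\exp\big(-k\log_+(k/\mu)-k\big).\tag{19}$$
It follows from $k!\le k^k$ when $\mu\le k$, and then from monotonicity when $\mu>k$.

Chernoff's bound for the number of edges gives $\|A\mathbf 1\|_1\to\iint W>0$ a.s. In particular, the maximal out-degree satisfies $\Delta\ge cd$.

**All neurons fire.** Require every $\pi_j$ to have at least $k$ points in $J_0\times[0,f_0]$. All these points are spikes, so $\|X_N(t)\|_2\ge\kappa k\|A\mathbf 1\|_1$ on $J_1$. A sufficiently large constant $k$ forces an exit. The cost is $O(N)$.

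**One neuron fires.** Let $j_*$ have out-degree $\Delta$. If it spikes at least $\lceil aR\rceil$ times in $J_l$, then by (17), for $t\in J_{l+1}$,
$$\|X_N(t)-X_t\|_2\ge\sqrt{\frac\Delta N}\Big(\frac{\kappa aR}d-\bar X\Big)=\sqrt{\frac\Delta d}\,\big(\kappa a-\bar X\sqrt\rho\big).\tag{20}$$
This exceeds $\varepsilon$ for a sufficiently large constant $a$. By (19), requiring $\lceil aR\rceil$ points of $\pi_{j_*}$ in $J_0\times[0,f_0]$ costs $O(R\log N)$.

Together with (18), these two constructions prove (b).

### 5.3 A cascade that attains the sharp cost

Assume the hypotheses of (c). The function $x\mapsto\int_IW(x,y)\,dy$ is continuous and positive, so a given vertex has no incoming edge with probability at most $e^{-cd}$. Since $d/\log N\to\infty$, a.s. every vertex has an incoming edge for large $N$. Choose a directed walk $j_0\to j_1\to j_2=j_*$. Set
$$k_0=\lceil R/\log N\rceil,\qquad k_1=\lceil R/\Gamma\rceil,\qquad k_2=\lceil aR\rceil,$$
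$$z_0=f_0,\qquad z_1=f_0(\kappa k_0/d)^\gamma,\qquad z_2=f_0(\kappa k_1/d)^\gamma.$$

For $l=0,1,2$, require $\pi_{j_l}$ to have at least $k_l$ points in $J_l\times[0,z_l]$. These three events are independent, even if some of the vertices coincide, because the intervals are disjoint. By (17) and induction on $l$, the intensity of $j_l$ is at least $z_l$ on $J_l$. So all the required points are spikes, and (20) holds on $J_3$.

We have
$$k_0/z_0\le CN,\qquad k_1/z_1\le Ce^\Gamma\log N,\qquad k_2/z_2\le Ce^\Gamma\,\Gamma.$$
Also $\Gamma\ge\log d\ge\log\log N$. By (19), the first two requirements cost $O(R)$, and the third costs at most $(a+o(1))R\Gamma$. The total cost is therefore at most $(a+o(1))R\Gamma$.

For a large constant $a$, (20) forces an exit. With (18) and part (b), this gives $\log\tau_N(\varepsilon)\le C\min\{N,R\Gamma\}$ with high probability.

If $R\Gamma=o(N)$, then $\rho\to0$ and $\Delta/d\to D$. So (20) forces an exit for every $a>\varepsilon/(\kappa\sqrt D)$. Since $\kappa<1$ is arbitrary, for every $a'>\varepsilon/\sqrt D$ we have $\log\tau_N(\varepsilon)\le a'R\Gamma$ with high probability. This matches the lower bound of Section 4.3. Undoing the normalisation $\|h\|_\infty=1$ replaces $\varepsilon$ by $\varepsilon/\|h\|_\infty$ and proves (c). ∎
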